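\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=24mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbf E}
\def\P{\mathbf P}
\def\H{\mathcal H}
\def\U{\mathcal U}
\def\one{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Anderson localization in a high-contrast random medium:\\
gaps and resonance bands of the limit operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Anderson localization for a random operator of double porosity type throughout the spectral gaps of its two-scale limit and, in dimension two, also in a part of the absolutely continuous spectrum of this limit. Neither the intervals of localization nor the decay rate of the eigenfunctions depend on the scale of the microstructure.
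\end{abstract}

\section{Introduction}

This paper is about the spectral type of a divergence form operator in a random medium that consists of a stiff matrix and of soft inclusions of size $\eps$ and stiffness of order $\eps^2$. In physical terms, we ask at which frequencies a dense random array of resonators traps acoustic waves. Localization of classical waves by strong scatterers was predicted in \cite{An,Jo}.

The homogenization of such media is well developed. The periodic model goes back to \cite{ADH}, and its spectrum was described in \cite{Zh,HL}. Random media were treated in \cite{BMP} and, under weak geometric assumptions and with error estimates, in \cite{BDG}. The homogenized equation has memory, which is encoded in the Zhikov function $\beta(\lambda)$. Amaziane, Piatnitski and Zhizhina \cite{APZ} kept the position inside an inclusion as an additional coordinate. They obtained a limit Markov semigroup on an extended state space and showed that the spectrum of its generator is approximated by the spectra of the original operators. According to \cite{CCV}, the original operators have in general more spectrum than that: rare configurations of inclusions fill whole intervals in the gaps of the limit operator.

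These results leave open the type of the spectrum for $\eps>0$, both in the gaps and in the bands of the limit operator. The localization theorems known to us concern neighbourhoods of band edges. For random perturbations of a periodic medium such theorems were proved by Figotin and Klein \cite{FK}, see also \cite{St}. The closest work is that of Capoferri and T\"aufer \cite{CT}, who proved localization near band edges in a high-contrast medium with spherical inclusions of random radii.

Our aim is to decide the spectral type on whole intervals that are determined by the limit operator alone. We prove that in every dimension $d\ge2$, for small $\eps$, all the spectrum in any compact part of a gap of the limit operator is localized. This covers the two-phase medium with random radii and sharp interfaces. No smallness of the disorder or thinness of the tails of its distribution is required. For $d=2$ and a smooth law of the stiffness we prove more: localization holds wherever $\beta(\lambda+i0)$ lies in a fixed sector around the negative half-axis. In both cases the eigenfunctions decay at a rate of order at least $|\re\beta|^{1/2}$, uniformly in $\eps$.

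The second result reaches into the bands formed by the resonances of the inclusions. There the limit operator has absolutely continuous spectrum, while the original operator has pure point spectrum for every small $\eps$. This spectrum is not caused by rare regions, since every unit square contains of order $\eps^{-2}$ inclusions whose eigenfrequencies lie in the band. As far as we know, neither result has been obtained before. We do not treat the resonance bands for $d\ge3$, nor media with only finitely many kinds of inclusions.

The starting point is the idea of \cite{APZ} to regard the motion inside the inclusions as a separate component of the state. We use it at a fixed $\eps>0$. The inner components are then independent oscillators which interact only through the matrix component, and their joint effect can be compared with $\beta$ by a concentration inequality. In a resonance band this comparison fails for real stiffnesses. It holds, however, if all the stiffnesses in a box receive a common imaginary shift slightly smaller than $\eps$. A real shift of the same size hardly changes the law of the medium, and Kolmogorov's inequality for Herglotz functions connects the two shifts. This gives resolvent estimates that are uniform in $\eps$.

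Several tools come from the theory of random Schr\"odinger operators. We use Wegner's argument \cite{We} and the multiscale analysis of \cite{FS,DK}. Fractional moments of Herglotz functions were applied to localization and spectral statistics in \cite{AENSS,AW}. The passage from a fixed energy to an interval is a variant of the one in \cite{ETV,Ch}. In the gaps our argument is close in spirit to that of Klopp \cite{Kl} for weak disorder.

\section{Problem setup}\label{s_setup}

Let $d\ge2$ and $Y=(0,1)^d$. We fix $\delta\in(0,\frac12)$, $r_0>0$ and a finite family of bounded domains with connected $C^2$ boundaries, and call these the \emph{geometric data}. A domain $D\subset[\delta,1-\delta]^d$ is admissible if it is the image of a member of the family under a similarity of ratio at least $r_0$.

Let $(D_j,\kappa_j)$, $j\in\Z^d$, be independent identically distributed \emph{marks}, where $D_j$ is admissible and $0<\kappa_-\le\kappa_j\le\kappa_+<\infty$. A generic mark is denoted by $(D,\kappa)$. We assume one of the following conditions.
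\begin{itemize}
\item[\bf(H1)] The stiffness $\kappa$ is independent of $D$ and has a bounded density $g$. The law of $D$ is arbitrary.
\item[\bf(H2)] The stiffness $\kappa$ is constant, and $D$ is a ball concentric with $Y$ whose radius has a bounded density.
\end{itemize}
The cells, the inclusions and the matrix are $Y_j=\eps(j+Y)$, $G_j=\eps(j+D_j)$ and $M=\R^d\setminus\bigcup_j\overline G_j$. Consider the operator
\begin{equation}\label{Aeps}
A_\eps=-\dv(a_\eps\nabla),\qquad
a_\eps(x)=\begin{cases}1,&x\in M,\\ \eps^2\kappa_j,&x\in G_j.\end{cases}
\end{equation}
It is the self-adjoint operator in $L^2(\R^d)$ given by the form $q(u,\phi)=\int a_\eps\nabla u\cdot\nabla\phi\,dx$ on $H^1(\R^d)$. For an open cube $\Lambda$ we denote by $A_\Lambda$ the operator given by $q$ on $H^1_0(\Lambda)$. A \emph{solution in $\Lambda$} at the energy $\lambda$ is a real function $u\in H^1(\Lambda)$ such that $q(u,\phi)=\lambda(u,\phi)$ for all $\phi\in H^1_0(\Lambda)$.

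The constants $c,C$ depend only on $d$ and the geometric data. The constants $c',C'$ may also depend on the law of the marks and on the bounded range of energies under consideration. Only the constants $C_\eps$ may depend on $\eps$. The singular values of an operator $T$ are denoted by $s_1(T)\ge s_2(T)\ge\dots$, and $|\cdot|$ on $\Z^d$ is the maximum norm.

\section{The limit operator}\label{s_limit}

Following \cite{APZ}, consider pairs $F=(f_0(x),f_1(x,D,\kappa,\xi))$, where $x\in\R^d$ and $\xi\in D$, with
$$
\|F\|^2=\alpha_0\int_{\R^d}|f_0|^2dx+\E\int_{\R^d}\int_D|f_1|^2d\xi\,dx,\qquad \alpha_0=1-\E|D|.
$$
The limit operator $A$ is given by the form
$$
\int_{\R^d}\Theta\nabla f_0\cdot\nabla f_0\,dx+\E\int_{\R^d}\int_D\kappa|\nabla_\xi f_1|^2d\xi\,dx,
\qquad f_1=f_0\ \text{ for }\xi\in\partial D.
$$
Here $\Theta$ is the positive definite effective matrix of the perforated medium.

Let $\mu_n=\mu_n(D)$ and $\varphi_n$ be the eigenvalues and the normalized eigenfunctions of the Dirichlet Laplacian in $D$, and put $c_n=\int_D\varphi_n$. Expanding $f_1-f_0$ in the $\varphi_n$ reduces the equation $(A-z)F=(f,0)$ to
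\begin{equation}\label{beta}
-\dv(\Theta\nabla f_0)-\beta(z)f_0=\alpha_0f,\qquad
\beta(z)=z+z^2\,\E\sum_{n\ge1}\frac{c_n^2}{\kappa\mu_n-z}.
\end{equation}
Let $\Sigma$ be the closure of the set of all $\kappa\mu_n(D)$ with $(D,\kappa)$ in the support of the law of the marks. The union of the gaps of $A$ is
\begin{equation}\label{U1}
\U_1=\{\lambda>0:\ \lambda\notin\Sigma,\ \beta(\lambda)<0\},
\end{equation}
see \cite{Zh,APZ,CCV}. Only the function $\beta$ enters our proofs.

Suppose that (H1) holds and $\sqrt g\in H^1(\R)$. Then $g$ is H\"older continuous, so $\hat g(z)=\int g(\kappa)(\kappa-z)^{-1}d\kappa$ is continuous in the closed upper half-plane. Hence
$$
\beta(\lambda+i0)=\lambda+\lambda^2\,\E\sum_n c_n^2\mu_n^{-1}\hat g(\lambda/\mu_n+i0)
$$
is continuous in $\lambda>0$. For $\theta>0$ we set
\begin{equation}\label{U2}
\U_2(\theta)=\{\lambda>0:\ \im\beta(\lambda+i0)<-\theta\re\beta(\lambda+i0)\}.
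\end{equation}
On an interval where $\im\beta(\lambda+i0)>0$, equation \eqref{beta} shows that the spectral measure of any $(f,0)\neq0$ is absolutely continuous and has a positive density.

\medskip
We now separate the two components for $\eps>0$. We assume that $1/\eps$ is an integer; the general case is reduced to this one in Section \ref{s_loc}. For $x\in\Z^d$ let $Q_x=x+[0,1]^d$. The \emph{box} $\Lambda_L(x)$ is the interior of $\bigcup_{|y-x|\le L}Q_y$.

For $u\in H^1(\Lambda)$ let $v=Pu$ be the function that equals $u$ in $M$ and is harmonic in every inclusion. Then $w=u-v$ belongs to $H^1_0(G_j)$ in each inclusion, and $q(v,w)=0$. The Dirichlet principle, extension from a collar around $\partial G_j$, and the Friedrichs inequality give
\begin{equation}\label{ext}
\|\nabla v\|_{L^2(Y_j)}\le C\|\nabla u\|_{L^2(Y_j\setminus G_j)},\qquad
\|w\|_{L^2(G_j)}\le C\eps\|\nabla u\|_{L^2(G_j)}.
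\end{equation}
Let $\H_\Lambda=PH^1_0(\Lambda)$, equipped with the scalar product $\langle\cdot,\cdot\rangle$ of $H^1(\Lambda)$. We identify bounded forms on $\H_\Lambda$ with operators and complexify when necessary. For $z\notin\sigma(A_\Lambda)$ and $F\in\H_\Lambda$ put $\Gamma_\Lambda(z)F=Pu$, where $u\in H^1_0(\Lambda)$ solves
\begin{equation}\label{source}
q(u,\phi)-z(u,\phi)=\langle F,P\phi\rangle\qquad\text{for all }\phi\in H^1_0(\Lambda).
\end{equation}
The function $\Gamma_\Lambda$ is analytic. By \eqref{ext}, $\|P\phi\|^2_{H^1}\le C'(q(\phi,\phi)+\|\phi\|_{L^2}^2)$. The spectral theorem therefore yields, for bounded $z$,
\begin{equation}\label{crude}
\|\Gamma_\Lambda(z)F\|+\|u\|_{L^2}\le C'\big(1+\dist(z,\sigma(A_\Lambda))^{-1}\big)\|F\|.
\end{equation}

Denote by $\mu_{jn}$, $c_{jn}$, $\varphi_{jn}$ the spectral data of $D_j$, with $\varphi_{jn}$ transplanted to $G_j$ and normalized in $L^2(G_j)$. Suppose that $\lambda\ne\kappa_j\mu_{jn}$ for all $j,n$. Testing \eqref{source} with $\varphi_{jn}$ gives
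\begin{equation}\label{inner}
(w,\varphi_{jn})=\frac{\lambda}{\kappa_j\mu_{jn}-\lambda}\,(v,\varphi_{jn}).
\end{equation}
Testing it next with $\phi\in\H_\Lambda$, we see that $\lambda\notin\sigma(A_\Lambda)$ if and only if the form
\begin{equation}\label{S}
S(v,\phi)=q(v,\phi)-\lambda(v,\phi)-\sum_{j,n}\frac{\lambda^2}{\kappa_j\mu_{jn}-\lambda}\,(v,\varphi_{jn})(\phi,\varphi_{jn})
\end{equation}
is invertible on $\H_\Lambda$. In this case $\Gamma_\Lambda(\lambda)=S^{-1}$.

Near a resonance neither $w$ nor $\nabla v$ is controlled by $\|v\|_{L^2}$ uniformly in $\eps$. For this reason we measure solutions by the following seminorms.

\begin{lemma}\label{l_N}
There are non-random operators $R_y$ in $H^1(Q_y)$, $y\in\Z^d$, with
\begin{equation}\label{sR}
s_n(R_y)^2\le Cn^{-1/d},
\end{equation}
such that the seminorms $N_y(u)=\|R_y(Pu)|_{Q_y}\|$ have the following property. Let $u$ be a solution in $\Lambda_L(x)$, $L\ge1$, and let $\Lambda\supset\Lambda_L(x)$ be a box with $\lambda\notin\sigma(A_\Lambda)$. Then, for $|y'-x|<L$,
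\begin{align}
N_{y'}(u)&\le\sum_{|y-x|=L}\|R_{y'}\Gamma_\Lambda(\lambda)R_y^*\|\,N_y(u),\label{SLI}\\
\|u\|_{L^2(Q_{y'})}&\le C'\big(1+\dist(\lambda,\sigma(A_\Lambda))^{-1}\big)\sum_{|y-x|=L}N_y(u).\label{L2}
\end{align}
Here $R_y$ acts on $\H_\Lambda$ after restriction to $Q_y$.
\end{lemma}

\begin{proof}
Let $h:\R\to\R$ be the continuous function such that, for every $k\in\Z$, $h(\eps k)=\eps k$ and $h=\eps(k+\frac12)$ on $[\eps(k+\delta),\eps(k+1-\delta)]$, and which is affine on the remaining intervals. Its Lipschitz constant is $1/(2\delta)$. For $e\in\{0,1\}^d$ define on $Q_y$
$$
\chi_{y,e}(X)=\prod_{i=1}^d\big(e_it_i+(1-e_i)(1-t_i)\big),\qquad t_i=h(X_i)-y_i .
$$
These functions are uniformly Lipschitz and are constant on each inclusion. The form
$$
\int_{Q_y}\nabla\chi_{y,e}\cdot(u\nabla\phi-\phi\nabla u)\,dX
$$
defines a skew-adjoint operator $T_{y,e}$ in $H^1(Q_y)$. Each of its two terms factors through the embedding $H^1(Q_y)\subset L^2(Q_y)$, so $s_n(T_{y,e})\le Cn^{-1/d}$. Put $R_y=(\sum_e|T_{y,e}|)^{1/2}$. Then \eqref{sR} holds, and
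\begin{equation}\label{comm}
\sum_e|\langle T_{y,e}u,\phi\rangle|\le\|R_yu\|\,\|R_y\phi\|.
\end{equation}

On each $Q_y$ let $\chi$ be the sum of those $\chi_{y,e}$ for which the vertex $y+e$ lies in the open box $\Lambda_L(x)$. The function $\chi$ is Lipschitz, equals $1$ on $\Lambda_{L-1}(x)$ and vanishes outside $\Lambda_L(x)$. Testing the equation for $u$ with $\chi\phi$, we get
$$
q(\chi u,\phi)-\lambda(\chi u,\phi)=\int\nabla\chi\cdot(u\nabla\phi-\phi\nabla u)\,dX,\qquad\phi\in H^1_0(\Lambda).
$$
The gradient of $\chi$ vanishes outside the matrix and outside the cubes $Q_y$ with $|y-x|=L$. Thus we may replace $u,\phi$ on the right by $Pu,P\phi$. By \eqref{comm} the right-hand side equals $\sum_{|y-x|=L}\langle R_y^*g_y,P\phi\rangle$ for some $g_y$ with $\|g_y\|\le N_y(u)$. Since $P(\chi u)=\chi Pu$, the definition of $\Gamma_\Lambda$ gives \eqref{SLI}, and \eqref{crude} gives \eqref{L2}.
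\end{proof}

We write $R=(R_y)_{Q_y\subset\overline\Lambda}$ for the corresponding operator from $\H_\Lambda$ to $\bigoplus_yH^1(Q_y)$. It satisfies $\|R\|\le C$ and $s_n(R)^2\le C(|\Lambda|/n)^{1/d}$.

The form \eqref{S} will be compared with
\begin{equation}\label{Sbar}
\bar S(v,\phi)=\int_{M\cap\Lambda}\nabla v\cdot\nabla\phi\,dx+\rho\,(v,\phi),\qquad \tfrac12\le\rho\le2 .
\end{equation}
By \eqref{ext} this form is coercive on $\H_\Lambda$, and $\bar\Gamma_\Lambda=\bar S^{-1}$ has norm at most $C$.

\begin{lemma}\label{l_Agmon}
There is $c_0>0$, depending only on $d$ and the geometric data, such that $\|R_{y'}\bar\Gamma_\Lambda R_y^*\|\le Ce^{-c_0|y-y'|}$.
\end{lemma}

\begin{proof}
Let $v=\bar\Gamma_\Lambda R_y^*g_0$ with $\|g_0\|=1$, and let $f(X)=\exp(c_0\max_i|h(X_i)-y_i|)$. Since $f$ is constant on each inclusion, multiplication by $f$ preserves $\H_\Lambda$. For small $c_0$,
$$
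c\|fv\|^2\le\bar S(fv,fv)-\int_{M\cap\Lambda}|\nabla f|^2v^2dx=\bar S(v,f^2v)=\langle g_0,R_y(f^2v)\rangle\le C\|fv\|.
$$
Thus $\|fv\|\le C$, which implies the claim.
\end{proof}

\section{Localization}\label{s_loc}

We can now state the main result. On $\U_1$ the symbol $\beta(\lambda+i0)$ means $\beta(\lambda)$.

\begin{theorem}[Main theorem]\label{T1}
There are $\theta,\gamma>0$, depending only on $d$ and the geometric data, with the following property. Assume that
\begin{itemize}
\item[\rm(i)] $d\ge2$, {\rm(H1)} or {\rm(H2)} holds, and $\U=\U_1$; or
\item[\rm(ii)] $d=2$, {\rm(H1)} holds, $\sqrt g\in H^1(\R)$, and $\U=\U_2(\theta)$.
\end{itemize}
Then for every compact set $\mathcal K\subset\U$ there is $\eps_0>0$ such that the following holds for each $\eps<\eps_0$.

Almost surely the spectrum of $A_\eps$ in $\mathcal K$ is pure point, and every eigenfunction $\psi$ with an eigenvalue $\lambda\in\mathcal K$ satisfies
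\begin{equation}\label{decay}
\|\psi\|_{L^2(B_1(x))}\le C_\psi\exp\big(-\gamma\,|\re\beta(\lambda+i0)|^{1/2}|x|\big).
\end{equation}
Moreover, for every $p>0$,
\begin{equation}\label{dyn}
\E\sup_{|f|\le1}\big\|\one_{B_1(x)}(f\one_{\mathcal K})(A_\eps)\one_{B_1(y)}\big\|\le C_{\eps,p}(1+|x-y|)^{-p},
\end{equation}
where the supremum is taken over Borel functions.
\end{theorem}

The choice $f(\lambda)=\cos(t\sqrt\lambda)$ in \eqref{dyn} shows that waves with spectrum in $\mathcal K$ stay confined for all times.

By compactness it suffices to treat a neighbourhood of one point $\lambda_0\in\U$. The dilation $x\mapsto sx$ transforms $A_\eps$ into $s^2$ times an operator of the same kind, with $s\eps$ and $\kappa_j/s^2$ in place of $\eps$ and $\kappa_j$. The energy, the set $\Sigma$ and the function $\beta$ are divided by $s^2$. We choose $s=s(\eps)$ so that $1/(s\eps)$ is an integer and $s^2\to-\re\beta(\lambda_0+i0)$ as $\eps\to0$. Since $s$ stays in a compact subset of $(0,\infty)$, all the constants below are uniform in $s$.

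We may therefore assume that $1/\eps$ is an integer and that, on a compact interval $I\subset\U$,
\begin{equation}\label{norm}
\tfrac12\le\rho:=-\re\beta(\lambda+i0)\le2,\qquad 0\le\im\beta(\lambda+i0)\le2\theta .
\end{equation}
We have to prove the theorem on an open interval $I_0$ whose closure lies in the interior of $I$, with a decay rate that depends only on $d$ and the geometric data. From now on $\bar\Gamma_\Lambda$ is defined with $\rho$ from \eqref{norm}.

The proof rests on two estimates. The first one is uniform in $\eps$ and concerns boxes of moderate size.

\begin{proposition}\label{p_comp}
There is $\theta_0>0$, depending only on $d$ and the geometric data, such that the following holds for every $\theta\in(0,\theta_0]$ and all sufficiently small $\eps$. If $\lambda\in I$, $\tau>0$ and $|\Lambda|\le(\log\frac1\eps)^{3d}$, then
$$
\P\big\{\lambda\in\sigma(A_\Lambda)\ \text{ or }\ \|R(\Gamma_\Lambda(\lambda)-\bar\Gamma_\Lambda)R^*\|>\tau\big\}
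\le C|\Lambda|\,(\theta/\tau)^{1/2}+\eps^{1/20}.
$$
\end{proposition}

The second one holds in all boxes, but its constant grows as $\eps\to0$.

\begin{proposition}\label{p_Wegner}
For all sufficiently small $\eps$, all boxes $\Lambda$, all $\lambda\in I$ and $s>0$,
$$
\P\{\dist(\lambda,\sigma(A_\Lambda))\le s\}\le C'\eps^{-2d}|\Lambda|^2s .
$$
\end{proposition}

These propositions are proved in Appendices 1 and 2, respectively.

We call $\Lambda_L(x)$ \emph{$m$-good} at $\lambda$ if $\lambda\notin\sigma(A_{\Lambda_L(x)})$ and every solution $u$ in $\Lambda_L(x)$ satisfies
$$
\max_{|y-x|\le1}N_y(u)\le e^{-mL}\max_{|y-x|\le L}N_y(u).
$$
This event depends only on the marks in the box. By Proposition \ref{p_Wegner}, its first condition holds almost surely for a fixed $\lambda\in I$. Put
$$
m_0=c_0/2,\qquad L_{k+1}=\lceil L_k^{5/4}\rceil,\qquad p_k=\exp(-\log^2L_k).
$$

\begin{theorem}\label{T2}
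One can choose $L_0$ and $\theta$, depending only on $d$ and the geometric data, so that for all sufficiently small $\eps$, all $\lambda\in I$, $x\in\Z^d$ and $k\ge0$,
$$
\P\{\Lambda_{L_k}(x)\text{ is not $(m_0/2)$-good at }\lambda\}\le p_k .
$$
\end{theorem}

\begin{proof}
Let $m_{k+1}=m_k(1-18L_k/L_{k+1})$. For large $L_0$ we have $m_k\ge m_0/2$ for all $k$. We prove by induction that $\Lambda_{L_k}(x)$ is $m_k$-good with probability at least $1-p_k$. The parameters are chosen in the order $L_0$, $\theta$, $\eps$.

\emph{Resonant boxes.} For $L\ge L_0$, call $\Lambda=\Lambda_{5L}(x)$ resonant if $\lambda\in\sigma(A_\Lambda)$ or $\|R\Gamma_\Lambda(\lambda)R^*\|>e^{m_0L/4}$. We claim that
\begin{equation}\label{res}
\P\{\Lambda_{5L}(x)\text{ is resonant}\}\le2e^{-\sqrt L/20}.
\end{equation}
If $L\le\log^2\frac1\eps$, Proposition \ref{p_comp} with $\theta\le1$ bounds this probability by $CL^de^{-m_0L/8}+e^{-\sqrt L/20}$. This gives \eqref{res} when $L_0$ is large. If $L>\log^2\frac1\eps$, then \eqref{crude} and Proposition \ref{p_Wegner} give the bound $C'e^{2d\sqrt L}L^{2d}e^{-m_0L/4}$. This gives \eqref{res} when $\eps$ is small, because $L$ is then large.

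In a non-resonant box every solution satisfies, by \eqref{SLI},
\begin{equation}\label{nonres}
\max_{|y-x|\le2L}N_y(u)\le e^{m_0L/2}\max_{|y-x|=5L}N_y(u).
\end{equation}

\emph{The initial scale.} Apply Proposition \ref{p_comp} to $\Lambda_{L_0}(x)$ with $\tau=e^{-c_0L_0}$. Outside the exceptional event, Lemma \ref{l_Agmon} and \eqref{SLI} show that the box is $m_0$-good, provided that $L_0$ is large. The exceptional event has probability at most $CL_0^d(\theta e^{c_0L_0})^{1/2}+\eps^{1/20}$. This is less than $p_0$ if first $\theta$ and then $\eps$ are small.

\emph{The induction step.} Write $L=L_k$, $L'=L_{k+1}$, $\zeta=e^{-m_kL}$, and take $x=0$. A point $y$ with $|y|\le L'-L$ is called bad if $\Lambda_L(y)$ is not $m_k$-good. Consider the event that any two bad points are at distance at most $2L$ and that no box $\Lambda_{5L}(y)$ with $|y|\le L'$ is resonant. Disjoint boxes are independent, so the complement of this event has probability at most
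$$
(2L'+1)^{2d}p_k^2+2(2L'+1)^de^{-\sqrt L/20}\le p_{k+1}
$$
for large $L_0$. We show that on this event $\Lambda_{L'}(0)$ is almost surely $m_{k+1}$-good.

Let $u$ be a solution in $\Lambda_{L'}(0)$ and put $f(r)=\max_{|y|\le r}N_y(u)$. Let $r\le L'-9L$ and $|y|\le r$. If $y$ is not bad, then $N_y(u)\le\zeta f(r+L)$. If there are bad points, fix one of them, $x_0$. For a bad $y$ we have $|y-x_0|\le2L$, and hence $|x_0|+7L\le r+9L\le L'$. We apply \eqref{nonres} in $\Lambda_{5L}(x_0)$ and then use the good box property twice, at points whose distance from $x_0$ is at least $4L$. This gives
$$
N_y(u)\le e^{m_0L/2}\zeta^2f(|x_0|+7L)\le\zeta f(|x_0|+7L).
$$
Consequently $f(r)\le\zeta f(r+9L)$ in all cases, and $f(r)\le\zeta f(r+L)$ unless $|x_0|-2L\le r<|x_0|+6L$. We iterate these inequalities, starting from $r=1$, until $r$ exceeds $L'-9L$. The long step is needed at most once, so there are at least $L'/L-18$ steps. Thus $f(1)\le e^{-m_{k+1}L'}f(L')$.
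\end{proof}

We now fix $\theta$ and a small $\eps$, and pass from one energy to the whole interval. We need the following elementary fact. There is an absolute constant $\omega>0$ such that
\begin{equation}\label{twoconst}
f(0)\le-\omega K
\end{equation}
whenever $K>0$, $f\le0$ is continuous and subharmonic in $\{|z|<3\}$, and $f\le-K$ on a subset of $[-1,1]$ of measure at least $1$. Indeed, consider this subset as a part of the boundary of the upper half-disc of radius $2$. Its harmonic measure is bounded below on the arc $\{|z|=1,\ \im z\ge\frac12\}$. The mean value inequality on the unit circle then gives \eqref{twoconst}.

Put $m_*=\omega m_0/4$. We say that $x$ is \emph{$k$-regular} at $\lambda$ if every solution in $\Lambda_{L_k+2}(x)$ satisfies
$$
\|u\|_{L^2(Q_x)}\le e^{-m_*L_k}\|u\|_{L^2(\Lambda_{L_k+2}(x))}.
$$

\begin{lemma}\label{l_two}
Let $k\ge k_0(\eps)$ and $|x-y|>2L_k+4$. With probability at least $1-C_\eps L_k^{3d}p_k^{1/2}$, for every $\lambda\in I_0$ at least one of the points $x,y$ is $k$-regular at $\lambda$.
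\end{lemma}

\begin{proof}
Write $L=L_k$, $b=p_k^{1/2}$ and $\Lambda=\Lambda_{L+1}(x)$. Let $\mathcal B_x$ be the set of $\lambda\in I$ at which $\Lambda_L(x)$ is not $(m_0/2)$-good. By Theorem \ref{T2} and Fubini's theorem, $\P\{|\mathcal B_x|>b\}\le|I|\,b$.

Suppose that $|\mathcal B_x|\le b$, $\lambda\in I_0$ and $\dist(\lambda,\sigma(A_\Lambda))\ge4b$. For $|y'-x|\le1$ and $|y''-x|=L+1$ put $X(z)=R_{y'}\Gamma_\Lambda(z)R_{y''}^*$. By \eqref{crude}, this function is analytic and bounded by $C'/b$ in the disc $|z-\lambda|<3b$. For real $z$, the function $u$ defined by \eqref{source} with $F$ in the range of $R_{y''}^*$ is a solution in $\Lambda_L(x)$. Hence
$$
\|X(z)\|\le e^{-m_0L/2}\,C'/b\qquad\text{for }z\in[\lambda-b,\lambda+b]\setminus\mathcal B_x .
$$
We apply \eqref{twoconst}, after rescaling, to $\max\{\log(b\|X\|/C'),-m_0L/2\}$ and obtain $\|X(\lambda)\|\le e^{-\omega m_0L/2}C'/b$.

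Now use \eqref{SLI} in $\Lambda$, and \eqref{L2} for the pair of boxes $\Lambda_1(x)\subset\Lambda$. For every solution in $\Lambda_{L+2}(x)$ this gives
$$
\|u\|_{L^2(Q_x)}\le C'L^db^{-2}e^{-\omega m_0L/2}\max_{|y''-x|=L+1}N_{y''}(u).
$$
By the Caccioppoli inequality, $N_{y''}(u)\le C_\eps\|u\|_{L^2(\Lambda_1(y''))}$. Since $b^{-2}=\exp(\log^2L)$, the point $x$ is $k$-regular at $\lambda$ when $k$ is large.

The same argument applies to $y$. If $|\mathcal B_x|,|\mathcal B_y|\le b$, both points can fail to be $k$-regular at some $\lambda\in I_0$ only if $A_{\Lambda_{L+1}(x)}$ and $A_{\Lambda_{L+1}(y)}$ have eigenvalues in $I$ at distance at most $8b$. The first operator has at most $C_\eps L^d$ eigenvalues in $I$, and the second one is independent of it. By Proposition \ref{p_Wegner} this event has probability at most $C_\eps L^{3d}b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
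Given distant points $x,y\in\Z^d$, choose $k$ with $2L_k+4<|x-y|\le2L_{k+1}+4$. Let $\Lambda$ be a large box, and let $\psi_n$ be orthonormal eigenfunctions of $A_\Lambda$ corresponding to its eigenvalues in $I_0$. Since $a_\eps\ge c'\eps^2$, Nash's bound on the heat kernel gives $\sum_n\|\psi_n\|^2_{L^2(Q_z)}\le C_\eps$ for all $z$, uniformly in $\Lambda$. On the event of Lemma \ref{l_two}, the Cauchy--Schwarz inequality then yields
$$
\sum_n\|\psi_n\|_{L^2(Q_x)}\|\psi_n\|_{L^2(Q_y)}\le C_\eps L_k^de^{-m_*L_k}.
$$
The left-hand side bounds $\|\one_{Q_x}f(A_\Lambda)\one_{Q_y}\|$ for $f\in C_0(I_0)$ with $|f|\le1$. By strong resolvent convergence as $\Lambda\uparrow\R^d$, the bound holds for $A_\eps$. Taking bounded pointwise limits, we extend it to all Borel functions with $|f|\le\one_{I_0}$. Outside the event of Lemma \ref{l_two} we bound the norm by $1$. As $p_k$ decays faster than any power of $L_{k+1}$, we obtain \eqref{dyn}.

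It follows that, almost surely, for every $x$
$$
\sum_y\sup_t\|\one_{Q_y}e^{-itA_\eps}\one_{I_0}(A_\eps)\one_{Q_x}\|<\infty .
$$
By the RAGE theorem the spectrum in $I_0$ is pure point.

It remains to prove \eqref{decay}. By Lemma \ref{l_two} and the Borel--Cantelli lemma, almost surely the following holds for every $x$, all large $k$ and all $\lambda\in I_0$. Either $x$ is $k$-regular at $\lambda$, or all $z$ with $2L_k+4<|z-x|\le6L_{k+1}+12$ are $k$-regular at $\lambda$. Let $\psi$ be a real normalized eigenfunction with eigenvalue $\lambda\in I_0$, and choose $x$ with $\|\psi\|_{L^2(Q_x)}>0$. Then $x$ is not $k$-regular for large $k$, so the second alternative holds.

Let $r=|y-x|$ satisfy $4L_k+8<r\le4L_{k+1}+8$. For all $z$ with $|z-y|\le r/2$ we get
$$
\|\psi\|_{L^2(Q_z)}\le e^{-m_*(L_k+2)/2}\max_{|z'-z|\le L_k+2}\|\psi\|_{L^2(Q_{z'})}.
$$
Starting from $y$, this inequality can be iterated at least $r/(4(L_k+2))$ times. Hence $\|\psi\|_{L^2(Q_y)}\le e^{-m_*r/8}$. Undoing the dilation gives \eqref{decay}.
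\end{proof}

\section{Spectrum in the region of localization}

We now check that the regions in Theorem \ref{T1} do contain spectrum. Let $0=\nu_1(D)<\nu_2(D)\le\dots$ be the eigenvalues of the form $\int_D|\nabla u|^2$ on the space of functions $u\in H^1(Y)$ that are constant on $Y\setminus D$, with respect to the norm of $L^2(Y)$. The next statement follows the description of periodic bands in \cite{HL}.

\begin{proposition}\label{p_spec}
Suppose that the marks $(D,\kappa)$ and $(D',\kappa')$ are joined by a continuous path in the support of the law of the marks. Then any compact subset of the interval $(\kappa\nu_n(D),\kappa'\mu_n(D'))$ lies almost surely in $\sigma(A_\eps)$ for all sufficiently small $\eps$.
\end{proposition}

\begin{proof}
Almost surely there are arbitrarily large cubes in which all the marks are arbitrarily close to a given point of the support. Translates of $A_\eps$ thus converge in the strong resolvent sense to the corresponding periodic operator. So $\sigma(A_\eps)$ contains all the Floquet eigenvalues of this operator. They are the eigenvalues of the form $\eps^{-2}\int_{Y\setminus D}|\nabla u|^2+\kappa\int_D|\nabla u|^2$ with quasi-periodic boundary conditions.

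As $\eps\to0$, these forms increase to a form whose domain consists of functions that are constant on $Y\setminus D$. By compactness, the $n$th eigenvalue tends to $\kappa\nu_n(D)$ in the periodic case and to $\kappa\mu_n(D)$ in the antiperiodic case. It depends continuously on the mark and on the quasi-momentum, and the intermediate value theorem completes the proof.
\end{proof}

As an example, let $D$ be a fixed ball, and let $\sqrt g\in H^1(\R)$ be positive exactly on $(\kappa_-,\kappa_+)$. Then $\beta(z)=\E[\kappa\beta_1(z/\kappa)]$, where $\beta_1$ is the function \eqref{beta} for $\kappa\equiv1$.

The function $\beta_1(\lambda)/\lambda$ increases on $(\mu_1,\mu_2)$ from $-\infty$ to $1-|D|$. The last value is obtained because the radial solution of $-\Delta u=\mu_2u$ has zero normal derivative on $\partial D$, and therefore zero mean in $D$. The only zero of $\beta_1$ in this interval is $\nu_2$. Take $\kappa_+/\kappa_-$ so close to $1$ that $\kappa_+\mu_1<\kappa_-\nu_2$ and $\kappa_+\nu_2<\kappa_-\mu_2$. Then $\beta(\lambda+i0)$ is real and negative on $[\kappa_+\mu_1,\kappa_-\nu_2]$. By continuity there are
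$$
\lambda_*<\kappa_+\mu_1,\qquad\lambda^*>\kappa_-\nu_2,
$$
independent of $\eps$, with the following properties.
\begin{itemize}
\item The interval $(\kappa_-\nu_2,\lambda^*)$ lies in a gap of $A$.
\item The interval $(\lambda_*,\kappa_+\mu_1)$ lies in $\U_2(\theta)$. On it $\im\beta(\lambda+i0)>0$, so it belongs to the absolutely continuous spectrum of $A$.
\end{itemize}
By Proposition \ref{p_spec} with $n=2$ and $n=1$, compact parts of both intervals are entirely filled with spectrum of $A_\eps$ for small $\eps$. By Theorem \ref{T1} this spectrum is pure point: in the first interval for every $d\ge2$, and in the second one for $d=2$.

\section{Appendix 1. Comparison with the limit operator. Proof of Proposition \ref{p_comp}}

Throughout this section $\eps$ is small, so that $C'|\Lambda|$ is less than any fixed negative power of $\eps$. The index $j$ runs over the $|\Lambda|\eps^{-d}$ cells of $\Lambda$. We denote by $J$ the form $(v,\phi)_{L^2}$, so that $\|J\|\le1$.

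In case (i) we put $b_{jn}=\lambda^2/(\kappa_j\mu_{jn}-\lambda)$ and $S_*=S$.

In case (ii) we fix a non-random $n_0$ such that $\frac12\kappa_-\mu_n(D)\ge1+\max I$ for all $n>n_0$ and all admissible $D$. For $t\in\mathbb C$ let $\mathsf S(t)$ be the form \eqref{S} in which the denominators with $n\le n_0$, and only these, are replaced by $(\kappa_j-t)\mu_{jn}-\lambda$. We put
$$
\eta=\eps^{11/10},\qquad S_*=\mathsf S(i\eta),
$$
and denote by $b_{jn}$ the coefficients of the sum in $S_*$. The operator $W=-\im S_*$ is non-negative and has finite rank.

In both cases let
$$
B_j=\sup_n|b_{jn}|,\qquad b_j=\sum_nb_{jn}c_{jn}^2,\qquad\beta_*=\lambda+\E\,b_j .
$$
The $b_j$ are independent, and $|b_j|\le B_j$. In case (i) we have $B_j\le C'$ and $\beta_*=\beta(\lambda)$. In case (ii) the boundedness of $g$ gives
\begin{equation}\label{moments}
B_j\le C'/\eta,\qquad\E B_j^2\le C'/\eta,\qquad\E\im b_{jn}\le C',
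\end{equation}
and the continuity of $\hat g$ gives $\beta_*\to\beta(\lambda+i0)$ uniformly on $I$.

\begin{lemma}\label{l_conc}
With probability at least $1-\eps^{1/10}$,
\begin{equation}\label{approx}
\|S_*-\bar S+(\beta_*+\rho)J\|\le C'\eps^{1/3},
\end{equation}
and, in case {\rm(ii)}, also $\Tr W\le\eps^{-1/6}$.
\end{lemma}

\begin{proof}
Let $\Pi_j$ be the orthogonal projection in $L^2(\Lambda)$ onto the multiples of $\one_{Y_j}$, and let $J_j(v,\phi)=(\Pi_jv,\Pi_j\phi)$. We regard $J_j$ as a non-random operator of rank one in $H^1_0(\Lambda)$. Restriction to $\H_\Lambda$ does not increase norms of forms. The Sobolev and Poincar\'e inequalities give
\begin{equation}\label{cell}
\|v\|^2_{L^2(Y_j)}\le C\eps^{39/20}\|v\|^2_{H^1(\Lambda)},\qquad
\|v-\Pi_jv\|_{L^2(Y_j)}\le C\eps\|\nabla v\|_{L^2(Y_j)}.
\end{equation}
In particular, $\|J_j\|\le C\eps^{39/20}$, $\|\sum_jJ_j\|\le1$ and $\|J-\sum_jJ_j\|\le C\eps^2$. The contribution of the inclusions to $q$ has norm at most $C'\eps^2$.

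We first replace $v,\phi$ by $\Pi_jv,\Pi_j\phi$ in the $j$th term of the sum in $S_*$. The sum becomes $\sum_jb_jJ_j$. By Bessel's inequality and \eqref{cell}, the error has norm at most
$$
C\|Z\|^{1/2}+C\eps^2\max_jB_j,\qquad Z=\eps^2\sum_jB_j^2J_j .
$$
The second term is at most $C'\eps^{9/10}$. In case (i), $\|Z\|\le C'\eps^2$. In case (ii), \eqref{moments} gives $\E\Tr Z\le C'|\Lambda|\eps^{17/20}$. Thus $\|Z\|\le\eps^{2/3}$ outside an event of probability $C'|\Lambda|\eps^{11/60}$.

Next we replace $b_j$ by $\E\,b_j$. We use the matrix Bernstein inequality \cite[Theorem 1.4]{Tr}. It states that if $X_j$ are independent centred self-adjoint $N\times N$ matrices with $\|X_j\|\le K$ and $\|\sum\E X_j^2\|\le V$, then
$$
\P\Big\{\Big\|\sum X_j\Big\|\ge\tau\Big\}\le2N\exp\Big(-\frac{\tau^2}{2V+2K\tau/3}\Big).
$$
We apply it to the real and to the imaginary parts of $(b_j-\E\,b_j)J_j$. These operators act in a fixed space of dimension $N=|\Lambda|\eps^{-d}$. Since $J_j^2=\|J_j\|J_j$, we can take $K=V=C'\eps^{17/20}$. For $\tau=\eps^{1/3}$ the exceptional probability is at most $4N\exp(-c'\eps^{-11/60})$. Together these estimates give \eqref{approx}.

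Finally, in case (ii), \eqref{moments} and \eqref{cell} yield $\E\Tr W\le C'|\Lambda|\eps^{-1/20}$. Hence $\Tr W\le\eps^{-1/6}$ outside an event of probability $C'|\Lambda|\eps^{7/60}$. The sum of the three exceptional probabilities is less than $\eps^{1/10}$.
\end{proof}

On the event of Lemma \ref{l_conc}, \eqref{norm} implies $\|S_*-\bar S\|\le3\theta$. For $\theta\le\theta_0$ it follows that
\begin{equation}\label{inv}
\|S_*^{-1}\|\le C,\qquad\|S_*^{-1}-\bar\Gamma_\Lambda\|\le C\theta .
\end{equation}
The proposition is trivial for $\tau\le C_1\theta$, with any fixed $C_1$, once its constant is large enough. We may therefore assume that $\tau>C_1\theta$ with a large $C_1$. In case (i) the proposition now follows from \eqref{inv}.

In the rest of this section we consider case (ii). We fix a realization in the event of Lemma \ref{l_conc}, and denote by $\P_t$ and $\E_t$ the probability and the mean with respect to $t$ uniformly distributed in $[-\eta,\eta]$.

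\begin{lemma}\label{l_Kolm}
The operator $\mathsf S(t)$ is invertible for all but finitely many real $t$. For every bounded operator $T$ from $\H_\Lambda$ to a real Hilbert space and every $\tau>0$,
$$
\P_t\big\{\|T(\mathsf S(t)^{-1}-\re S_*^{-1})T^*\|>\tau\big\}\le C\big(\Tr(T\im S_*^{-1}\,T^*)/\tau\big)^{1/2}.
$$
\end{lemma}

\begin{proof}
The difference $\mathsf S(t)-S_*$ is rational in $t$, and its range lies in a fixed finite-dimensional space. Hence $\mathsf S(t)^{-1}$ exists except at finitely many $t\in\mathbb C$ and is rational. The range of $\mathsf S(t)^{-1}-S_*^{-1}$ also lies in a fixed finite-dimensional space. For $\im t>0$ we have $\im\mathsf S(t)\le0$, and so $\im\mathsf S(t)^{-1}\ge0$. In particular, $\mathsf S(t)^{-1}$ has no poles in the upper half-plane.

Put $X(t)=T(\mathsf S(t)^{-1}-\re S_*^{-1})T^*$. For real $t$ this is a real symmetric operator with range in a fixed finite-dimensional real space $V$. For $\xi\in V$ the function $\Phi(t)=\langle X(t)\xi,\xi\rangle$ has a non-negative imaginary part in the upper half-plane, and
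$$
\Phi(i\eta)=i\langle T\im S_*^{-1}T^*\xi,\xi\rangle .
$$
The function $\re(-i\Phi)^{1/2}$ is harmonic there and is not less than $2^{-1/2}|\Phi|^{1/2}$. A non-negative harmonic function dominates the Poisson integral of its boundary values. The Poisson kernel at $i\eta$ is at least $1/(2\pi\eta)$ on $[-\eta,\eta]$. We thus obtain Kolmogorov's inequality
\begin{equation}\label{Kolm}
\E_t|\Phi(t)|^{1/2}\le C|\Phi(i\eta)|^{1/2}.
\end{equation}

Now let $\xi$ be a standard Gaussian vector in $V$. In an eigenbasis of $X(t)$ we have $\Phi(t)=\pm\|X(t)\|\xi_1^2+\Phi'$, with $\Phi'$ independent of $\xi_1$. Since $\inf_{s\in\R}\E|\xi_1^2+s|^{1/2}>0$, the mean of $|\Phi(t)|^{1/2}$ over $\xi$ is at least $c\|X(t)\|^{1/2}$. Averaging \eqref{Kolm} over $\xi$ and using Jensen's inequality, we get
$$
\E_t\|X(t)\|^{1/2}\le C\big(\Tr(T\im S_*^{-1}T^*)\big)^{1/2}.
$$
It remains to apply Markov's inequality.
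\end{proof}

We use Lemma \ref{l_Kolm} twice, together with the identity $\im S_*^{-1}=(S_*^{-1})^*WS_*^{-1}$. If $T$ is the identity, the trace is at most $C\eps^{-1/6}$. With \eqref{inv} this gives
\begin{equation}\label{rough}
\P_t\{\|\mathsf S(t)^{-1}\|>\eps^{-1/2}\}\le C\eps^{1/6}.
\end{equation}

For $T=R$ we need a bound that is uniform in $\eps$. The imaginary part of \eqref{approx} gives $\|W-(\im\beta_*)J\|\le C'\eps^{1/3}$. Since $d=2$, we have $s_n(J)\le C|\Lambda|/n$. Therefore
$$
s_n(W)\le C\theta|\Lambda|/n+C'\eps^{1/3},\qquad s_n(R)^2\le C(|\Lambda|/n)^{1/2}.
$$
By Horn's inequality for the singular values of a product,
$$
\Tr(R\im S_*^{-1}R^*)=\|W^{1/2}S_*^{-1}R^*\|^2_{\rm HS}\le C\sum_ns_n(W)s_n(R)^2 .
$$
For $n\le\eps^{-1/2}$ we insert the bound on $s_n(W)$, and for larger $n$ we use $\Tr W\le\eps^{-1/6}$. This yields
\begin{equation}\label{trace}
\Tr(R\im S_*^{-1}R^*)\le C\theta|\Lambda|^{3/2}\sum_nn^{-3/2}+C'|\Lambda|^{1/2}\eps^{1/12}\le C\theta|\Lambda|^{3/2}.
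\end{equation}
Consequently,
\begin{equation}\label{fine}
\P_t\big\{\|R(\mathsf S(t)^{-1}-\re S_*^{-1})R^*\|>\tau/2\big\}\le C|\Lambda|(\theta/\tau)^{1/2}.
\end{equation}

Let $S^{(t)}$ be the form \eqref{S} for the medium with the same shapes and with the stiffnesses $\kappa_j-t$. By the choice of $n_0$, $\|S^{(t)}-\mathsf S(t)\|\le C'\eta$ for $|t|\le\eta$. Outside the event in \eqref{rough} the form $S^{(t)}$ is therefore invertible, and
$$
\|(S^{(t)})^{-1}-\mathsf S(t)^{-1}\|\le C'\eta\eps^{-1}=C'\eps^{1/10}.
$$
Outside the event in \eqref{fine} as well, \eqref{inv} and $\tau>C_1\theta$ give $\|R((S^{(t)})^{-1}-\bar\Gamma_\Lambda)R^*\|\le\tau$. Note that $\bar\Gamma_\Lambda$ does not depend on the stiffnesses. We now average over the medium. For the medium with the stiffnesses $\kappa_j-t$, the event in Proposition \ref{p_comp} has probability at most
\begin{equation}\label{shifted}
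C|\Lambda|(\theta/\tau)^{1/2}+C\eps^{1/6}+\eps^{1/10}.
\end{equation}

It remains to remove the shift. Put $\mathcal F=\|(\sqrt g)'\|^2_{L^2}$. Then
$$
\int\sqrt{g(\kappa)g(\kappa+t)}\,d\kappa=1-\tfrac12\|\sqrt{g(\cdot+t)}-\sqrt g\|^2_{L^2}\ge1-\tfrac12\mathcal Ft^2 .
$$
For the $N=|\Lambda|\eps^{-2}$ independent stiffnesses in $\Lambda$, the corresponding Hellinger affinity is at least $1-\frac12N\mathcal Ft^2$. Thus the total variation distance between the laws of $(\kappa_j)$ and $(\kappa_j-t)$ is at most
$$
|t|(N\mathcal F)^{1/2}\le C'|\Lambda|^{1/2}\eps^{1/10}.
$$
The shapes are independent of the stiffnesses, so the same bound holds for the laws of the two media. Adding it to \eqref{shifted} proves Proposition \ref{p_comp}. \qed

\begin{remark}
The series in \eqref{trace} would be $\sum_nn^{-3/d}$ in dimension $d$. Its divergence for $d\ge3$ is one reason why part {\rm(ii)} of Theorem \ref{T1} is restricted to the plane.
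\end{remark}

\section{Appendix 2. Proof of Proposition \ref{p_Wegner}}

Fix a compact interval $I'\subset\U$ that contains $I$ in its interior. After enlarging $C'$ we may assume that $\Delta=[\lambda-s,\lambda+s]\subset I'$. Under (H1) we condition on the shapes and put $t_j=\kappa_j$. Under (H2) we let $-t_j$ be the radius of $D_j$. In both cases the $t_j$ are independent and have a bounded density.

The eigenvalues $E_n$ of $A_\Lambda$ are non-decreasing in each $t_j$, because so is $a_\eps$. When all the $t_j$ are shifted by the same amount, the eigenvalues split into analytic branches. They are also Lipschitz in $(t_j)$. Under (H2) these two facts are seen after a change of variables that keeps the interfaces fixed. We claim that almost surely
\begin{equation}\label{lift}
\sum_j\frac{\partial E_n}{\partial t_j}\ge c'\qquad\text{whenever }E_n\in I'.
\end{equation}
At a point of differentiability, the left-hand side is the derivative $E'$ of one of the analytic branches. Let $\psi=v+w$, with $v=P\psi$, be the normalized eigenfunction of this branch, and let $E$ be its eigenvalue. By \eqref{ext}, $\|\nabla v\|^2_{L^2}\le CE\le C'$.

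\emph{Condition {\rm(H1)}.} Here $E'=\eps^2\sum_j\|\nabla\psi\|^2_{L^2(G_j)}$. Let $\vartheta_j\in H^1_0(G_j)$ solve $-\eps^2\Delta\vartheta_j=1$. Testing the eigenvalue equation with $\vartheta_j$, we get
$$
E\Big|\int\psi\vartheta_j\Big|\le C'\eps^{1+d/2}\|\nabla\psi\|_{L^2(G_j)} .
$$
Moreover, $\int\vartheta_j\ge c\eps^d$ and $0\le\vartheta_j\le C$. The Poincar\'e inequality in $G_j$ thus yields $\|\psi\|_{L^2(G_j)}\le C'\eps\|\nabla\psi\|_{L^2(G_j)}$. By \eqref{ext} the same bound holds for the norms of $w$ and $v$ in $L^2(G_j)$. Furthermore,
$$
\|v\|^2_{L^2(Y_j)}\le C\|v\|^2_{L^2(G_j)}+C\eps^2\|\nabla v\|^2_{L^2(Y_j)} .
$$
Summing over $j$, we obtain $1\le C'E'+C'\eps^2$. This proves \eqref{lift}.

\emph{Condition {\rm(H2)}.} Let $X$ be a smooth vector field that is supported inside the cells and equals $-\eps\mathbf n$ on each sphere $\partial G_j$, where $\mathbf n$ is the exterior normal. A change of variables along $X$ gives
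$$
E'=\int_\Lambda\Big((a_\eps|\nabla\psi|^2-E\psi^2)\dv X-2a_\eps\nabla\psi\cdot(\nabla X)\nabla\psi\Big)dx .
$$
In each phase $\psi$ is smooth up to the spheres, and the integrand is the divergence of
$$
(a_\eps|\nabla\psi|^2-E\psi^2)X-2a_\eps(X\cdot\nabla\psi)\nabla\psi .
$$
The flux $\mathcal J=a_\eps\partial_{\mathbf n}\psi$ and the tangential gradient $\nabla_{\rm tan}\psi$ are continuous across the spheres. We arrive at Hadamard's formula
\begin{equation}\label{Had}
E'=\eps\sum_j\int_{\partial G_j}\Big((1-\eps^2\kappa)|\nabla_{\rm tan}\psi|^2+\big((\eps^2\kappa)^{-1}-1\big)\mathcal J^2\Big)\ge c'\eps^{-1}\sum_j\int_{\partial G_j}\mathcal J^2 .
\end{equation}

Let $r_j$ be the radius of $D_j$, let $k=(E/\kappa)^{1/2}$, and let $\bar\psi_j$ be the mean of $\psi$ over $\partial G_j$. The spherical mean of $\psi$ at distance $\eps r\le\eps r_j$ from the centre of $G_j$ equals $\bar\psi_j\,U(kr)/U(kr_j)$, where
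$$
U(z)=z^{1-d/2}J_{d/2-1}(z),\qquad U'(z)=-z^{1-d/2}J_{d/2}(z).
$$
If $U$ or $U'$ vanished at $kr_j$, then $E/\kappa$ would be a Dirichlet eigenvalue of $D_j$, with angular momentum $0$ or $1$, respectively. Since $I'$ is at a positive distance from $\Sigma$, we have $U(kr_j)\neq0$ and $|U'(kr_j)/U(kr_j)|\ge c'$. Thus the mean of $\mathcal J$ over $\partial G_j$ is at least $c'\eps|\bar\psi_j|$ in absolute value. By \eqref{Had},
$$
E'\ge c'\eps^d\sum_j\bar\psi_j^2 .
$$
On the other hand, \eqref{inner} gives $\|w\|_{L^2}\le C'\|v\|_{L^2}$, and the Poincar\'e inequality gives
$$
\|v\|^2_{L^2(Y_j)}\le C\eps^d\bar\psi_j^2+C\eps^2\|\nabla v\|^2_{L^2(Y_j)} .
$$
Again $1\le C'E'+C'\eps^2$, and \eqref{lift} follows.

\medskip
Since $a_\eps\ge c'\eps^2$, only the eigenvalues with $n\le C'\eps^{-d}|\Lambda|$ can lie in $I'$. By monotonicity, the integral of $\one_\Delta(E_n)\,\partial E_n/\partial t_j$ with respect to $t_j$ is at most $2s$. Using \eqref{lift} and the boundedness of the density, we conclude that
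$$
\P\{\sigma(A_\Lambda)\cap\Delta\ne\emptyset\}\le C'\sum_{n\le C'\eps^{-d}|\Lambda|}\ \sum_j\E\Big[\one_\Delta(E_n)\frac{\partial E_n}{\partial t_j}\Big]\le C'\eps^{-2d}|\Lambda|^2s .
$$
This proves Proposition \ref{p_Wegner}. \qed

\begin{thebibliography}{99}\small

\bibitem{AENSS} M. Aizenman, A. Elgart, S. Naboko, J. Schenker, G. Stolz, Moment analysis for localization in random Schr\"odinger operators, \emph{Invent. Math.} 163 (2006).

\bibitem{AW} M. Aizenman, S. Warzel, On the ubiquity of the Cauchy distribution in spectral problems, \emph{Probab. Theory Related Fields} 163 (2015).

\bibitem{APZ} B. Amaziane, A. Piatnitski, E. Zhizhina, Homogenization of a diffusion in a high-contrast random environment and related Markov semigroups, arXiv preprint, July 2021.

\bibitem{An} P. W. Anderson, The question of classical localization: a theory of white paint?, \emph{Philos. Mag. B} 52 (1985).

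\bibitem{ADH} T. Arbogast, J. Douglas, U. Hornung, Derivation of the double porosity model of single phase flow via homogenization theory, \emph{SIAM J. Math. Anal.} 21 (1990).

\bibitem{BDG} E. Bonhomme, M. Duerinckx, A. Gloria, Homogenization of the stochastic double-porosity model, arXiv:2502.02847.

\bibitem{BMP} A. Bourgeat, A. Mikeli\'c, A. Piatnitski, On the double porosity model of a single phase flow in random media, \emph{Asymptot. Anal.} 34 (2003).

\bibitem{CT} M. Capoferri, M. T\"aufer, Anderson localization in high-contrast media with random spherical inclusions, preprint, 2025.

\bibitem{CCV} M. Cherdantsev, K. Cherednichenko, I. Vel\v ci\'c, High-contrast random composites: homogenisation framework and spectral convergence, arXiv:2110.00395.

\bibitem{Ch} V. Chulaevsky, From fixed-energy localization analysis to dynamical localization: an elementary path, \emph{J. Stat. Phys.} 154 (2014).

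\bibitem{DK} H. von Dreifus, A. Klein, A new proof of localization in the Anderson tight binding model, \emph{Comm. Math. Phys.} 124 (1989).

\bibitem{ETV} A. Elgart, M. Tautenhahn, I. Veseli\'c, Anderson localization for a class of models with a sign-indefinite single-site potential via fractional moment method, \emph{Ann. Henri Poincar\'e} 12 (2011).

\bibitem{FK} A. Figotin, A. Klein, Localization of classical waves I: acoustic waves, \emph{Comm. Math. Phys.} 180 (1996).

\bibitem{FS} J. Fr\"ohlich, T. Spencer, Absence of diffusion in the Anderson tight binding model for large disorder or low energy, \emph{Comm. Math. Phys.} 88 (1983).

\bibitem{HL} R. Hempel, K. Lienau, Spectral properties of periodic media in the large coupling limit, \emph{Comm. Partial Differential Equations} 25 (2000).

\bibitem{Jo} S. John, Strong localization of photons in certain disordered dielectric superlattices, \emph{Phys. Rev. Lett.} 58 (1987).

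\bibitem{Kl} F. Klopp, Weak disorder localization and Lifshitz tails: continuous Hamiltonians, \emph{Ann. Henri Poincar\'e} 3 (2002).

\bibitem{St} P. Stollmann, \emph{Caught by Disorder: Bound States in Random Media}, Birkh\"auser, 2001.

\bibitem{Tr} J. A. Tropp, User-friendly tail bounds for sums of random matrices, \emph{Found. Comput. Math.} 12 (2012).

\bibitem{We} F. Wegner, Bounds on the density of states in disordered systems, \emph{Z. Phys. B} 44 (1981).

\bibitem{Zh} V. V. Zhikov, On an extension of the method of two-scale convergence and its applications, \emph{Sb. Math.} 191 (2000).

\end{thebibliography}

\end{document}
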